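# A one-page proof of the Bremer–Rokhlin theorem on nonoscillatory phase functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bremer and Rokhlin proved that the integral form of Kummer's equation has a band-limited Schwartz solution up to a residual of order $e^{-\mu\lambda}$. We derive their theorem, with all its constants, from one elementary inequality in one norm. The same argument removes one hypothesis and reduces the residual to order $e^{-\sqrt2\,\mu\lambda}$. A separate example shows that this order is optimal for the bandwidth in the theorem.

## 1. The theorem

Let $\mathcal S$ be the Schwartz space on $\mathbb R$, and write $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. For $\lambda>0$ put

$$
L=\sqrt2\,\lambda,\qquad \mathcal B=\{f\in\mathcal S:\ \hat f(\xi)=0\text{ for }|\xi|>L\}.
$$

Following [1], define $T:\mathcal B\to\mathcal B$ and $S:\mathcal S\to\mathcal S$ by

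$$
\widehat{T\sigma}(\xi)=\frac{\hat\sigma(\xi)}{4\lambda^2-\xi^2},
\qquad
S[f]=\tfrac14(f')^2-4\lambda^2\,(e^f-1-f).
$$

The map $S$ preserves $\mathcal S$ because $e^f-1=f\int_0^1e^{rf}dr$, and the integral is bounded together with each of its derivatives. The operator $T$ is also given by the formula

$$
T\sigma(x)=\frac1{4\lambda}\int\sin(2\lambda|x-y|)\,\sigma(y)\,dy
$$

used in [1]. To see this, substitute $\sigma=(T\sigma)''+4\lambda^2T\sigma$ and integrate by parts twice.

**Theorem A** (Bremer–Rokhlin [1, Theorem 12]). *Let $q\in C^\infty(\mathbb R)$ be strictly positive, and let $x(t)=\int_0^t\sqrt{q(u)}\,du$. Suppose that $p(x)=2\{t,x\}$, twice the Schwarzian derivative of the inverse function, belongs to $\mathcal S$. Suppose also that $\Gamma,\mu>0$, that $|\hat p(\xi)|\le\Gamma e^{-\mu|\xi|}$ for all $\xi$, and that $\lambda>2\max\{1/\mu,\Gamma\}$. Then there exist $\sigma\in\mathcal B$ and $\nu\in\mathcal S$ such that*

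$$
\sigma=S[T\sigma]+p+\nu, \tag{1}
$$

$$
|\hat\sigma(\xi)|\le\Big(1+\frac{2\Gamma}\lambda\Big)\Gamma e^{-\mu|\xi|}\quad\text{for all }\xi, \tag{2}
$$

$$
\|\nu\|_\infty\le\frac{\Gamma}{2\mu}\Big(1+\frac{4\Gamma}\lambda\Big)e^{-\mu\lambda}. \tag{3}
$$

The meaning of (1) is explained in [1, §§3–4]. If $\alpha(t)=\lambda\int_0^{x(t)}e^{T\sigma(y)/2}\,dy$, then $\cos\alpha/\sqrt{\alpha'}$ and $\sin\alpha/\sqrt{\alpha'}$ solve

$$
y''+\big(\lambda^2+\tfrac14\nu(x(t))\big)\,q(t)\,y=0.
$$

Thus $\alpha$ is a nonoscillatory phase function for an exponentially small perturbation of $y''+\lambda^2qy=0$.

The coefficient $q$ enters Theorem A only through $p$. Theorem A is therefore contained in the following result.

**Theorem B.** *Let $\Gamma,\mu>0$, and let $p\in\mathcal S$ satisfy $|\hat p(\xi)|\le\Gamma e^{-\mu|\xi|}$ for all $\xi$. If $\lambda>2\Gamma$, then there exist $\sigma\in\mathcal B$ and $\nu\in\mathcal S$ satisfying (1), (2) and*

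$$
\|\nu\|_\infty\le\frac{\Gamma}{3\mu}\Big(1+\frac{2\Gamma}\lambda\Big)e^{-\sqrt2\,\mu\lambda}. \tag{4}
$$

*If $p$ is real, then $\sigma$ and $\nu$ can be taken real.*

### Previous work

Heitman, Bremer and Rokhlin [2] introduced the integral equation and its band-limited version. For $\lambda\ge6\max\{1/\mu,\Gamma\}$ they obtained a solution in $L^2\cap C^\infty$ with residual less than $\frac{24\Gamma}{5\mu}e^{-5\mu\lambda/6}$. Theorem A improved on this. Its original proof [1, §§5–7] is the only one I know of, and later accounts [3, 4] cite it.

Related results have been proved by other methods. Stojimirovic and Bremer [4] give an elementary construction on a bounded interval with error $O(\lambda^{-M})$. For analytic coefficients, Agocs and Barnett [5] and Arnold, Klein, Körner and Melenk [6] obtain local bounds $O(e^{-c\lambda})$ by truncating asymptotic expansions. These results do not give band-limited Schwartz solutions or the bounds (2) and (3).

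### What is new

The main contribution is the proof in Section 2. It uses only basic properties of the Fourier transform and a geometric series. Section 3 compares it with the original proof.

The proof also strengthens the theorem at no extra cost: the hypothesis $\lambda>2/\mu$ disappears, and the exponent $\mu\lambda$ becomes $\sqrt2\,\mu\lambda$. Section 4, which is not needed for Theorems A and B, shows that the new exponent is optimal.

Iterating with a smooth Fourier cutoff is an idea of [2], and stopping at a finite iterate in order to stay in $\mathcal S$ is an idea of [1]. Submultiplicative weights in convolution estimates go back to Beurling [7]. Weighted Fourier norms are a familiar tool for nonlinear equations; see, for example, [8, 9].

## 2. Proof of Theorem B

Write $N(\sigma)=S[T\sigma]$, so that $N$ maps $\mathcal B$ into $\mathcal S$ and $N(0)=0$. For $f\in\mathcal S$ put

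$$
\|f\|=\sup_{\xi\in\mathbb R}\,e^{\mu|\xi|}\,|\hat f(\xi)|\in[0,\infty].
$$

This is finite on $\mathcal B$, and the hypothesis on $p$ says that $\|p\|\le\Gamma$.

**Lemma.** *If $\sigma,\tau\in\mathcal B$ and $s:=\dfrac{\|\sigma\|+\|\tau\|}{2\lambda}\le1$, then*

$$
\|N(\sigma)-N(\tau)\|\le s\,\|\sigma-\tau\|.
$$

*Proof.* Let $u\in\mathcal B$ and $v\in\mathcal S$. Since $|\xi|\le|\eta|+|\xi-\eta|$ and $L/\pi<\lambda/2$,

$$
\|uv\|\le\sup_\xi\frac1{2\pi}\int_{-L}^{L}e^{\mu|\eta|}|\hat u(\eta)|\;e^{\mu|\xi-\eta|}|\hat v(\xi-\eta)|\,d\eta
\le\frac\lambda2\,\|u\|\,\|v\|. \tag{5}
$$

On $[-L,L]$ we have $4\lambda^2-\xi^2\ge2\lambda^2$ and $|\xi|\le2\lambda$, so

$$
\|Tu\|\le\frac{\|u\|}{2\lambda^2},\qquad \|(Tu)'\|\le\frac{\|u\|}{\lambda}. \tag{6}
$$

Put $f=T\sigma$, $g=T\tau$ and $d=\|\sigma-\tau\|$. By (5) and (6),

$$
\|(f')^2-(g')^2\|\le\frac\lambda2\,\|f'+g'\|\,\|f'-g'\|\le\frac\lambda2\cdot2s\cdot\frac d\lambda=sd.
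$$

Next write $f^k-g^k=\sum_{j=0}^{k-1}f^jg^{k-1-j}(f-g)$, and use (5) to remove the factors $f,g\in\mathcal B$ one at a time. Since $\sum_j\|f\|^j\|g\|^{k-1-j}\le(\|f\|+\|g\|)^{k-1}$, this gives

$$
\|f^k-g^k\|\le\Big(\frac\lambda2\big(\|f\|+\|g\|\big)\Big)^{k-1}\|f-g\|\le\Big(\frac s2\Big)^{k-1}\frac d{2\lambda^2}.
$$

The series $e^f-1-f=\sum_{k\ge2}f^k/k!$ converges in $L^1$, because $\|f^k\|_{L^1}\le\|f\|_\infty^{k-1}\|f\|_{L^1}$. The same holds for $g$, so we may take Fourier transforms term by term. Using $s\le1$ and $k!\ge2^{k-1}$, we obtain

$$
\|N(\sigma)-N(\tau)\|\le\frac{sd}4+2d\sum_{k\ge2}\frac{(s/2)^{k-1}}{k!}
\le sd\Big(\frac14+2\sum_{k\ge2}4^{1-k}\Big)=\frac{11}{12}\,sd.\qquad\square
$$

*Proof of Theorem B.* Put $\theta=2\Gamma/\lambda<1$, and let $0<K<L$. Choose a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-K,K]$ and is supported in $(-L,L)$. Define $P:\mathcal S\to\mathcal B$ by $\widehat{Pf}=\chi\hat f$, so that $\|Pf\|\le\|f\|$. Starting from $\sigma_0=0$, set

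$$
h_n=p+N(\sigma_n)\in\mathcal S,\qquad \sigma_{n+1}=Ph_n\in\mathcal B.
$$

All these functions are real if $p$ is real.

If $\|\sigma_n\|\le2\Gamma$, then the Lemma with $\tau=0$ gives $\|N(\sigma_n)\|\le2\Gamma^2/\lambda=\theta\Gamma$. Hence, by induction,

$$
\|\sigma_{n+1}\|\le\|h_n\|\le(1+\theta)\Gamma\le2\Gamma\qquad(n\ge0). \tag{7}
$$

The Lemma now applies to any two iterates, with $s\le\theta$. Since $\|\sigma_1-\sigma_0\|\le\Gamma$, it gives

$$
\|\sigma_{n+1}-\sigma_n\|\le\theta^n\Gamma. \tag{8}
$$

Take $\sigma=\sigma_n\in\mathcal B$ and $\nu=\sigma_n-h_n\in\mathcal S$. Then (1) holds by definition, and (2) holds by (7). Moreover,

$$
\hat\nu=(\hat\sigma_n-\hat\sigma_{n+1})-(1-\chi)\,\hat h_n .
$$

Fourier inversion, (7) and (8) therefore give

$$
\begin{aligned}
\|\nu\|_\infty
&\le\frac{\theta^n\Gamma}{2\pi}\int_{\mathbb R}e^{-\mu|\xi|}\,d\xi+\frac{(1+\theta)\Gamma}{2\pi}\int_{|\xi|>K}e^{-\mu|\xi|}\,d\xi\\
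&=\frac{\Gamma}{\pi\mu}\Big(\theta^n+(1+\theta)e^{-\mu K}\Big).
\end{aligned} \tag{9}
$$

Since $\pi>3$, this yields (4) when $K$ is close enough to $L$ and $n$ is large enough. $\square$

This completes the proof of Theorem B, and hence of Theorem A.

## 3. Comparison with the original proof

The proof in [1] has four stages.

1. It constructs a solution of the cut-off equation by a contraction argument in $L^1$ on the Fourier side, using the Fréchet derivative of a convolution exponential.
2. It expresses the convolution powers of $e^{-\mu|\xi|}$ through modified Bessel functions. It then bounds their sum using Segura's inequality for ratios of Bessel functions and the binomial series.
3. It controls the iterates pointwise inside the band by a scalar recursion, and proves a second estimate outside the band with the weaker exponent $\mu-1/(2\pi\lambda)$.
4. It returns from the limit to a finite iterate by an approximation argument, in order to obtain Schwartz functions.

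The difficulty in stages 2 and 3 comes from majorizing a compactly supported Fourier transform by $Ce^{-\mu|\xi|}$ on the whole line. That majorant is not stable under convolution, since

$$
\big(e^{-\mu|\cdot|}*e^{-\mu|\cdot|}\big)(\xi)=\big(|\xi|+1/\mu\big)\,e^{-\mu|\xi|}.
$$

Inequality (5) keeps the compact support of one factor, and so replaces $|\xi|+1/\mu$ by the constant $2L$. The other factor need not be band-limited, so the inequality can be iterated to handle all powers with no loss in the exponent. This removes stages 2 and 3, together with the hypothesis $\lambda>2/\mu$.

The same norm also controls differences of iterates. The residual of a finite iterate can therefore be estimated directly, and no limit function is needed. This removes stages 1 and 4.

**Remark 1 (an explicit choice).** By (9), the original bound (3) already holds for $K=\lambda$ and any $n$ with $\theta^n\le\frac12e^{-\mu\lambda}$.

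**Remark 2 (other weights).** Let $\omega>0$ be continuous, with $\omega(\xi+\eta)\le\omega(\xi)\omega(\eta)$ and $1/\omega\in L^1$. Suppose that $p\in\mathcal S$, $|\hat p|\le\Gamma/\omega$ and $\lambda>2\Gamma$. The same proof, with $\omega$ in place of $e^{\mu|\xi|}$, gives (1) with $|\hat\sigma|\le(1+\theta)\Gamma/\omega$ and

$$
\|\nu\|_\infty\le\frac\Gamma{2\pi}\Big(\theta^n\int_{\mathbb R}\frac{d\xi}{\omega(\xi)}+(1+\theta)\int_{|\xi|>K}\frac{d\xi}{\omega(\xi)}\Big).
$$

This covers the weights $e^{\mu|\xi|^\beta}$ with $0<\beta<1$ and $(1+|\xi|)^m$ with $m>1$, for which $p$ need not be analytic.

## 4. The exponent is optimal

**Proposition.** *For every $\mu>0$ there is a smooth positive $q$ such that $p=2\{t,x\}\in\mathcal S$, $\Gamma:=\|p\|<\infty$, and the following holds for all sufficiently large $\lambda$. Every pair $\sigma\in\mathcal B$, $\nu\in\mathcal S$ satisfying (1) and (2) has*

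$$
\|\nu\|_\infty\ge\frac1{32\mu}\,e^{-\sqrt2\,\mu\lambda}.
$$

*Proof.* Let $a$ be a smooth, real, odd function that vanishes near $0$ and equals $1/\xi$ for $|\xi|\ge1$. Define a real function $w\in\mathcal S$ by $\hat w(\xi)=a(\xi)e^{-\mu|\xi|}/(2i)$, and put

$$
t(x)=\int_0^x\exp\Big(\int_0^y w(z)\,dz\Big)\,dy.
$$

The derivative $t'$ lies between two positive constants, so $t$ is a diffeomorphism of $\mathbb R$. Let $x(t)$ be its inverse, and set $q(t)=x'(t)^2$. Then $x(t)=\int_0^t\sqrt q$, and

$$
p=2\{t,x\}=2\Big(\frac{t''}{t'}\Big)'-\Big(\frac{t''}{t'}\Big)^2=2w'-w^2\in\mathcal S .
$$

Estimating the transform of $w^2$ by means of $|\xi|\le|\eta|+|\xi-\eta|$, we get

$$
\big|e^{\mu|\xi|}\hat p(\xi)-\xi a(\xi)\big|\le\frac1{8\pi}\,\big(|a|*|a|\big)(\xi).
$$

The right side is a convolution of two $L^2$ functions, so it is bounded and tends to $0$ at infinity. Thus $\Gamma<\infty$, and $e^{\mu\xi}\hat p(\xi)\to1$ as $\xi\to+\infty$.

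Now let $\lambda>2\Gamma$, and let $\sigma,\nu$ be as in the statement. By (2) and the Lemma, $\|N(\sigma)\|\le2\Gamma^2/\lambda$. For $\xi>L$, equation (1) reads $-\hat\nu=\hat p+\widehat{N(\sigma)}$. So for all sufficiently large $\lambda$, independently of $\sigma$,

$$
-\operatorname{Re}\hat\nu(\xi)\ge\tfrac12e^{-\mu\xi}\qquad(\xi>L).
$$

Define $\varphi$ by $\hat\varphi(\xi)=\max\{0,\,1-|\mu(\xi-L)-1|\}$, the tent of height $1$ over $[L,L+2/\mu]$. Then $\varphi$ is a modulated Fejér kernel, so $\|\varphi\|_{L^1}=1$. Hence

$$
\begin{aligned}
\|\nu\|_\infty\ge|(\nu*\varphi)(0)|
&=\frac1{2\pi}\Big|\int\hat\nu(\xi)\,\hat\varphi(\xi)\,d\xi\Big|\\
&\ge\frac{e^{-\mu L}}{4\pi\mu}\int_0^2e^{-y}\big(1-|y-1|\big)\,dy
=\frac{(1-e^{-1})^2}{4\pi\mu}\,e^{-\mu L}.
\end{aligned}
$$

Finally, $(1-e^{-1})^2/(4\pi)=0.0317\ldots>1/32$. $\square$
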